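\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\CC{{\mathbb{C}}}
\newcommand\RR{{\mathbb{R}}}
\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\Gm{\Gamma}
\newcommand\gm{\gamma}
\newcommand\e{\varepsilon}
\newcommand\ld{\lambda}
\newcommand\s{\sigma}
\newcommand\ph{\varphi}
\newcommand\om{\omega}
\newcommand\im{{\mathrm{Im}\,}}
\newcommand\cp{{\mathrm{cp}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\Av{{\mathrm{Av}\,}}
\newcommand\uhp{{\mathfrak H}}
\newcommand\lhp{{\mathfrak H}^-}
\newcommand\ca{{\mathfrak a}}
\newcommand\cb{{\mathfrak b}}
\newcommand\oh{\mathrm{O}}
\newcommand\dsv[2]{{}^-\mathcal{D}_{#1}^{#2}}
\newcommand\udsv[2]{{}^+\mathcal{D}_{#1}^{#2}}
\newcommand\hyp{\,{}_2F_1}
\newcommand\T{{\mathbf{T}}}
\newcommand\Bt{{\mathsf{B}}}
\newcommand\rmrk[1]{\medskip\par\noindent\emph{#1. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
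\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The cup product of two Eichler cocycles of real weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when the cup product of the Eichler cocycles of an automorphic
form and a cusp form is a non-trivial coinvariant, for all real weights
and all cofinite groups with cusps. Bruggeman and Choie pair this
coinvariant with entire modular forms. For the modular group and weights
below $2$ they obtain a triple integral, which they study numerically.
We evaluate their trilinear form on its whole domain, as a sum of
Fourier coefficients that is finite for weakly holomorphic forms. This
leads to a necessary and sufficient criterion for triviality. Outside
some integral weights, every coinvariant is a cup product.

We also consider the cup product before the values of the cocycles are
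multiplied. If the weights are not integers at least $2$, it is
injective, and its image in the completed tensor product vanishes
precisely if the product of the two forms is a cusp form.
\end{abstract}

\maketitle

\section{Introduction}

The periods of a holomorphic cusp form make up a parabolic cocycle. In
the theory of Eichler \cite{Ei57} the weight is an integer at least $2$
and the periods are polynomials. Knopp \cite{Kn74} allows any real
weight, at the price of modules of infinite dimension. Two such cocycles
have a cup product in a second parabolic cohomology group. For a group
with cusps this is a space of coinvariants \cite[(11.9)]{BLZ}:
\[ H^2_p(\Gm;V)\;\cong\; V_\Gm = V\Bigm/\sum_{\gm\in\Gm}V|(1-\gm)\,. \]
If one of the cocycles is conjugated, the cup product leads to the
Petersson scalar product. This is due to Haberland \cite{Ha}, and for
real weights to Bruggeman and Choie \cite[Theorem 5.1]{BC}. The latter
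authors also ask whether the cup product of two unconjugated cocycles
can be non-trivial. That question is the subject of this paper.

Let $\Gm\subset\SL_2(\RR)$ be a cofinite discrete group with cusps,
containing $-1$. All weights are real and all multiplier systems are
unitary. By $A_r(v)\supset M_r(v)\supset S_r(v)$ we denote the spaces of
holomorphic automorphic forms without growth condition, of entire forms,
and of cusp forms. The Eichler cocycle of $f\in A_r(v)$ is
\[ c_f(z_1,z_2;t)=\int_{z_1}^{z_2}f(\tau)\,(\tau-t)^{r-2}\,d\tau\,, \]
with $t$ in the lower half-plane $\lhp$. For $z_1,z_2$ in the upper
half-plane $\uhp$ its values lie in a module $\dsv{v,2-r}\om$ of
functions that are analytic on the boundary. For a cusp form the end
points may be cusps, and the values lie in a module $\dsv{v,2-r}\infty$
of functions that are smooth on the boundary. Complex conjugation gives
the Knopp cocycle $c^K_f$, with values in $\udsv{v^{-1},2-r}\infty$.

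Throughout the paper
\begin{equation}\label{standing}
\begin{gathered}
f_1\in A_{r_1}(v_1)\,,\qquad f_2\in S_{r_2}(v_2)\,,\qquad
r_1\in\RR\,,\qquad r_2>0\,,\\
r_3=4-r_1-r_2\,,\qquad v_3=v_1^{-1}v_2^{-1}\,.
\end{gathered}
\end{equation}
Following \cite{BC} we consider the cup products
\begin{align*}
C_{EE}(f_1,f_2)=c_{f_1}\cup c_{f_2}&\;\in\;
\bigl(\dsv{v_1,2-r_1}\om\otimes\dsv{v_2,2-r_2}\infty\bigr)_\Gm\,,\\
C_{EK}(f_1,f_2)=c_{f_1}\cup c^K_{f_2}&\;\in\;
\bigl(\dsv{v_1,2-r_1}\om\otimes\udsv{v_2^{-1},2-r_2}\infty\bigr)_\Gm\,.
\end{align*}
Multiplication of functions turns the first into a coinvariant of
$\dsv{v_3^{-1},r_3}\infty$, with a representative $\cp(f_1,f_2)$. For
$\Gm=\SL_2(\ZZ)$ and $\rho=e^{\pi i/3}$ it is
\[ \cp(f_1,f_2)=c_{f_1}(\rho-1,\rho)\cdot c_{f_2}(i,\infty)\,. \]
The duality theorem \cite[Theorem 4.1]{BC} allows us to test this
coinvariant against an entire form $f_3\in M_{r_3}(v_3)$, and gives the
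trilinear form
\[ \T(f_1,f_2,f_3)=\bigl[f_3,\cp(f_1,f_2)\bigr]_{r_3}\,. \]
Its natural range is $r_3>0$. For $r_3<0$ there is no non-zero $f_3$,
and for $r_3=0$ the duality is defined only on constant functions.

For the modular group, $r_1<2$ and $0<r_2<2$, the main theorem
\cite[Theorem 1.1]{BC} writes $\T$ as a triple integral. Numerical
integration then suggests that $\T$ is not always zero. Three points
stay open in \cite{BC}: the other weights, a proof of non-triviality,
and whether $\T$ sees all non-trivial coinvariants.

Our first result carries out the integrations. Let $a_j(\ca,\mu)$ be the
coefficient of $e^{2\pi i\mu z}$ in the Fourier expansion of $f_j$ at
the cusp $\ca$. Sums over $\ca$ run over representatives of the
$\Gm$-orbits of cusps.

\begin{thm}\label{thm-T}
Let $r_3>0$ and $f_3\in M_{r_3}(v_3)$. Then
\begin{equation}\label{Tsum}
\begin{aligned}
\T(f_1,f_2,f_3)=-\frac{(-2i)^{r_3}}{2\pi i}\sum_\ca\;
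&\sum_{\substack{\mu_1+\mu_2+\mu_3=0\\ \mu_2>0,\ \mu_3\geq0}}
\frac{a_1(\ca,\mu_1)\,a_2(\ca,\mu_2)\,a_3(\ca,\mu_3)}{|\mu_1|}\\
&\qquad\cdot\hyp\Bigl(1,2-r_1;r_3;\frac{\mu_3}{|\mu_1|}\Bigr)\,.
\end{aligned}
\end{equation}
The sum converges absolutely. It is finite if $f_1$ is weakly
holomorphic.
\end{thm}

So only the principal parts of $f_1$ matter. The next theorem shows that
nothing is lost in going from the coinvariant to $\T$, and that there
are as many non-trivial cup products as there is room for.

\begin{thm}\label{thm-coinv}
\begin{enumerate}
\item[i)] If $r_3\notin\ZZ_{\leq0}$, then $[\cdot,\cdot]_{r_3}$
identifies $\bigl(\dsv{v_3^{-1},r_3}\infty\bigr)_\Gm$ with the dual of
$M_{r_3}(v_3)$. In particular, for $r_3>0$ the coinvariant of
$\cp(f_1,f_2)$ is trivial if and only if \eqref{Tsum} vanishes for all
$f_3\in M_{r_3}(v_3)$, and for negative non-integral $r_3$ it is always
trivial.
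\item[ii)] Suppose that $r_1$ and $r_2$ are not both in $\ZZ_{\geq2}$.
For each non-zero $f_2$ the map
\[ A_{r_1}(v_1)\longrightarrow\bigl(\dsv{v_3^{-1},r_3}\infty\bigr)_\Gm\,,
\qquad f_1\mapsto\cp(f_1,f_2) \]
is surjective, except that for $r_1=3$ and $r_2\leq1$ it may have a
cokernel of dimension one.
\end{enumerate}
\end{thm}

The exception in ii) does occur. For the weights $r_3\in\ZZ_{\leq0}$
left out in i) we give an explicit criterion in
Proposition~\ref{prop-exc}. Thus the triviality of $\cp(f_1,f_2)$ is
decided for all weights. For the forms used in the numerical experiments
of \cite{BC} the answer is simple.

\begin{cor}\label{cor-eta}
Let $\Gm=\SL_2(\ZZ)$, $r_1\in\RR$ and $r_2>0$. The coinvariant of
$\cp(\eta^{2r_1},\eta^{2r_2})$ is non-trivial if and only if
$r_1+r_2\leq0$.
\end{cor}

Finally we return to the tensor products. We view $C_{EE}$ and $C_{EK}$
as linear maps on $A_{r_1}(v_1)\otimes S_{r_2}(v_2)$ and on
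$A_{r_1}(v_1)\otimes\overline{S_{r_2}(v_2)}$. By $\hat\otimes$ we denote
the completed projective tensor product.

\begin{thm}\label{thm-tens}
\begin{enumerate}
\item[i)] Suppose that $S_{r_2}(v_2)\neq\{0\}$. Each of the maps
$C_{EE}$ and $C_{EK}$ is injective if and only if
$r_1\notin\ZZ_{\geq2}$.
\item[ii)] Let $r_1,r_2\notin\ZZ_{\geq2}$. The image of
$C_{EE}(f_1,f_2)$ in
$\bigl(\dsv{v_1,2-r_1}\infty\,\hat\otimes\,\dsv{v_2,2-r_2}\infty\bigr)_\Gm$
is zero if and only if $f_1f_2$ is a cusp form.
\end{enumerate}
\end{thm}

\rmrk{Related work}For weakly holomorphic forms of equal even weight the
cup product, followed by the invariant pairing of polynomials, is a
residue at the cusp; see Brown and Hain \cite[\S5]{BH}. Formula
\eqref{Tsum} is a counterpart for unequal real weights. To move the cup
product to the cusps we use the decomposition relation for double period
integrals, as in Manin \cite{Ma}, Bruggeman and Choie \cite[\S3]{BC16},
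and Bringmann and Diamantis \cite{BD}. For two cusp forms that relation
by itself accounts for the triviality of $\cp(f_1,f_2)$.

The beta integral in Section~\ref{sect-tri} is the holographic operator
of Kobayashi and Pevzner \cite{KP}. Adachi \cite{Ad} uses an operator of
this type to construct invariant functions on the bidisk. Part i) of
Theorem~\ref{thm-coinv} is deduced from the theorem of Knopp and Mawi
\cite{KM10} by a closed range argument of a kind that is familiar in the
cohomology of infinite-dimensional representations; compare \cite{BO}
and \cite{DH}.

\rmrk{Overview of the paper}Section~\ref{sect-af} fixes the notation and
states the facts that we need on cocycles and duality. In
Section~\ref{sect-cp} we define the cup product for general $\Gm$ and
localize it at the cusps. Section~\ref{sect-tri} contains the proofs of
Theorem~\ref{thm-T} and Corollary~\ref{cor-eta}. Theorems
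\ref{thm-coinv} and \ref{thm-tens} are proved in Sections
\ref{sect-coinv} and~\ref{sect-tens}.

\section{Automorphic forms and cohomology}\label{sect-af}

\rmrk{Automorphic forms}The conventions are those of \cite{BC} and
\cite{BCD}. For $g\in\SL_2(\RR)$ with lower row $(c,d)$ we put
$f|_rg\,(z)=(cz+d)^{-r}f(gz)$, where $\arg(cz+d)$ lies in $(-\pi,\pi]$
on $\uhp$ and in $[-\pi,\pi)$ on $\lhp$. For $\gm\in\Gm$ we put
$f|_{v,r}\gm=v(\gm)^{-1}f|_r\gm$. This is an action of
$\bar\Gm=\Gm/\{\pm1\}$ on functions on $\uhp$ if $v$ is a multiplier
system for the weight $r$, and on functions on $\lhp$ if $v$ is one for
the weight $-r$. The space $A_r(v)$ consists of the invariant
holomorphic functions on $\uhp$. It has infinite dimension.

Let $\uhp^\ast$ be the union of $\uhp$ and the cusps. For each cusp
$\ca$ we choose $\s_\ca\in\SL_2(\RR)$ with $\s_\ca\infty=\ca$ such that
$\pi_\ca=\s_\ca\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)\s_\ca^{-1}$
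generates the stabilizer of $\ca$ in $\bar\Gm$. Then $f\in A_r(v)$ has
the expansion
\[ f^\ca(z):=f|_r\s_\ca\,(z)=\sum_\mu a(\ca,\mu)\,e^{2\pi i\mu z}\,, \]
where $\mu$ runs over the real numbers with
$e^{2\pi i\mu}=v(\pi_\ca)$. The form is entire if only $\mu\geq0$ occur,
and a cusp form if only $\mu>0$ occur. The series converges on all of
$\uhp$. Hence
\begin{equation}\label{coef}
\sum_\mu|a(\ca,\mu)|\,e^{-2\pi\mu y}<\infty\qquad\text{for every }y>0\,.
\end{equation}

\rmrk{Modules}On $\lhp$ we use the disk coordinate
$\zeta=\frac{t+i}{t-i}$. For a holomorphic function $\ph$ on $\lhp$,
considered in weight $k$, we write
\[ \ph^-(t)=(i-t)^k\ph(t)=\sum_{n\geq0}d_n\,\zeta^n\,. \]
The module $\dsv{v,k}\infty$, with the action $|_{v,k}$, consists of the
$\ph$ for which $\ph^-$ is smooth on the closed disk. It is a Fr\'echet
space, with the norms $\sup_n(1+n)^A|d_n|$. For its submodule
$\dsv{v,k}\om$ we require that $\ph^-$ is holomorphic on a neighborhood
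of the closed disk, and we use the direct limit topology. In terms of
$\ph^-$, the operator $|_kg$ is composition with an automorphism of the
disk followed by multiplication by a function that is holomorphic and
without zeros near the closed disk. So it is continuous on both spaces.

With $\iota\ph(z)=\overline{\ph(\bar z)}$ we put
$\udsv{v^{-1},k}\infty=\iota\,\dsv{v,k}\infty$. A function on $\uhp$ has
\emph{polynomial growth} if it is $\oh(N(\tau)^A)$ for some $A$, where
$N(\tau)=|\tau+i|^2/\im\tau$. The holomorphic functions of polynomial
growth form Knopp's module $\udsv{v,k}{-\infty}$. Its space of
invariants is $M_k(v)$.

\rmrk{Cocycles}For $\tau\in\uhp$ let $e_k(\tau)\in\dsv{v,k}\om$ be the
function $t\mapsto(\tau-t)^{-k}$, with $0<\arg(\tau-t)<\pi$. With
$w=\frac{\tau-i}{\tau+i}$ we have
\begin{align}
\label{e-exp}
e_k(\tau)^-&=(1-w)^k\,(1-w\zeta)^{-k}
=(1-w)^k\sum_{n\geq0}\frac{(k)_n}{n!}\,w^n\zeta^n\,,\\
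\label{e-trf}
e_k(g\tau)|_kg&=(c\tau+d)^k\,e_k(\tau)\qquad(g\in\SL_2(\RR))\,.
\end{align}
Since $1-|w|^2=4/N(\tau)$, each norm of $e_k(\tau)$ in $\dsv{v,k}\infty$
has polynomial growth in $\tau$. The Eichler cocycle is
$c_f(P,Q)=\int_P^Qf(\tau)\,e_{2-r}(\tau)\,d\tau$. It satisfies
\[ c_f(P,Q)+c_f(Q,R)=c_f(P,R)\,,\qquad
c_f(\gm P,\gm Q)|_{v,2-r}\gm=c_f(P,Q)\,. \]
For a cusp form the integral converges in $\dsv{v,2-r}\infty$ for all
$P,Q\in\uhp^\ast$. Paths of integration always approach cusps along
geodesics. The Knopp cocycle is $c^K_f=\iota c_f$.

\begin{thm}[Knopp and Mawi \cite{KM10}; see also \cite{Neu}]\label{thm-KM}
For real $r$, unitary $v$, and a cusp $\ca$, the group cocycles
$\gm\mapsto c^K_f(\gm^{-1}\ca,\ca)$ induce a conjugate linear bijection
$S_r(v)\rightarrow H^1\bigl(\Gm;\udsv{v^{-1},2-r}{-\infty}\bigr)$.
\end{thm}

In particular these cohomology groups have finite dimension, and a cusp
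form $f$ with $c_f(\ca,\cb)=0$ for all cusps $\ca,\cb$ is zero.

\rmrk{Duality}We need the duality theorem of \cite{BC} in the following
form.

\begin{lem}\label{lem-dual}
Let $k\notin\ZZ_{\leq0}$.
\begin{enumerate}
\item[i)] For each holomorphic function $h$ on $\uhp$ there is a unique
continuous linear form $\ld_h$ on $\dsv{v^{-1},k}\om$ with
$\ld_h\bigl(e_k(\tau)\bigr)=h(\tau)$ for all $\tau\in\uhp$.
\item[ii)] The continuous linear forms on $\dsv{v^{-1},k}\infty$ are the
extensions of the $\ld_h$ with $h$ of polynomial growth. The $e_k(\tau)$
span a dense subspace.
\item[iii)] $\ld_{h|_kg}(\ph|_kg)=\ld_h(\ph)$ for all $g\in\SL_2(\RR)$.
\end{enumerate}
\end{lem}

\begin{proof}
The continuous linear forms on $\dsv{v^{-1},k}\om$ are
$\ld(\ph)=\sum b_nd_n$ with $\limsup|b_n|^{1/n}\leq1$. Those on
$\dsv{v^{-1},k}\infty$ correspond to polynomially bounded $b_n$. By
\eqref{e-exp},
\[ \ld\bigl(e_k(\tau)\bigr)=(1-w)^k\sum_{n\geq0}\frac{(k)_n}{n!}\,b_n\,w^n\,. \]
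The numbers $(k)_n/n!$ are non-zero and asymptotic to
$n^{k-1}/\Gamma(k)$. Cauchy's estimates and the Hahn--Banach theorem now
give i) and ii). By uniqueness it suffices to check iii) for
$\ph=e_k(g\tau)$, and there it follows from~\eqref{e-trf}.
\end{proof}

The bilinear form in \cite[Theorem 4.1]{BC} is
$[h,\ph]_k=\sum\frac{n!}{(k)_n}c_nd_n$, where
$(-i-\tau)^kh(\tau)=\sum c_nw^n$. Since $(-i-\tau)(1-w)=-2i$, we have
\begin{equation}\label{norm}
[h,\ph]_k=(-2i)^k\,\ld_h(\ph)\,,\qquad\arg(-2i)=-\pi/2\,.
\end{equation}

From here on we put $k_1=2-r_1$ and $k_2=2-r_2$, so that $r_3=k_1+k_2$.

\section{Cup product of automorphic cocycles}\label{sect-cp}

\subsection{Cup product}
We fix a $\Gm$-invariant tesselation of $\uhp^\ast$ by geodesic
triangles, finite modulo $\Gm$, with an invariant division of the
vertices into types $0$, $1$, $2$. Each triangle $\Delta=(P_0,P_1,P_2)$
should have one vertex $P_j$ of each type $j$, and the cusps should have
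type $2$. A barycentric subdivision of a Dirichlet tesselation will do,
and all results hold for any choice. The group $\bar\Gm$ acts freely on
the triangles.

Let $\e(\Delta)=\pm1$ be the orientation of $(P_0,P_1,P_2)$. Each edge
lies in two triangles, and these have opposite signs. The
Alexander--Whitney formula, evaluated on the fundamental class, gives
the representative
\begin{equation}\label{Cdef}
C(f_1,f_2)=\sum_{\Delta\bmod\Gm}\e(\Delta)\;
c_{f_1}(P_0,P_1)\otimes c_{f_2}(P_1,P_2)
\end{equation}
of $C_{EE}(f_1,f_2)$. We take it as the definition for all weights. We
obtain $C_{EK}$ on replacing $c_{f_2}$ by $c^K_{f_2}$, and
$\cp(f_1,f_2)$ on replacing the tensor product by the product of
functions.

For the modular group we can use the triangles $(\rho-1,i,\infty)$ and
$(\rho,i,\infty)$, with signs $1$ and $-1$. Then \eqref{Cdef} equals
$c_{f_1}(\rho-1,\rho)\otimes c_{f_2}(i,\infty)$, as in \cite[\S3]{BC}.

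\subsection{Localization at the cusps}
Let $V$ be a Fr\'echet space on which $\Gm$ acts by continuous
operators, and let
\[ B:\dsv{v_1,k_1}\infty\times\dsv{v_2,k_2}\infty\longrightarrow V \]
be a continuous equivariant bilinear map. Its \emph{kernel} is the
holomorphic function
$F(\tau_1,\tau_2)=B\bigl(e_{k_1}(\tau_1),e_{k_2}(\tau_2)\bigr)$. Each
continuous seminorm of $F$ has polynomial growth in both variables. With
the lower row $(c,d)$ of $\s_\ca$ we put
\[ F^\ca(\tau_1,\tau_2)=(c\tau_1+d)^{-k_1}(c\tau_2+d)^{-k_2}\,
F(\s_\ca\tau_1,\s_\ca\tau_2)\,. \]

\begin{prop}\label{prop-loc}
In $V_\Gm$ we have
\begin{equation}\label{loc}
B\bigl(C(f_1,f_2)\bigr)=\sum_\ca\int_{\tau_1=i}^{i+1}
\int_{\tau_2=\tau_1}^\infty f_1^\ca(\tau_1)\,f_2^\ca(\tau_2)\,
F^\ca(\tau_1,\tau_2)\,d\tau_2\,d\tau_1\,.
\end{equation}
\end{prop}

\begin{proof}
Put $\Omega=f_1(\tau_1)f_2(\tau_2)F(\tau_1,\tau_2)\,d\tau_2\,d\tau_1$.
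By \eqref{e-trf} we have $(\gm^\ast\Omega)|\gm=\Omega$ for the diagonal
action of $\gm\in\Gm$. For $P,Q\in\uhp$ let
\[ I(P,Q)=\int_{\tau_1=P}^Q\int_{\tau_2=\tau_1}^Q\Omega\,, \]
and let $I(P,Q)=0$ if $Q$ is a cusp. Then $I(\gm P,\gm Q)|\gm=I(P,Q)$.
For each triangle
\[ B\bigl(c_{f_1}(P_0,P_1),c_{f_2}(P_1,P_2)\bigr)
=\int_{\tau_1=P_0}^{P_1}\int_{\tau_2=\tau_1}^{P_2}\Omega\;-\;I(P_0,P_1)\,. \]
This is equal to $I(P_0,P_2)-I(P_1,P_2)-I(P_0,P_1)$ if $P_2\in\uhp$. If
$P_2$ is a cusp it is equal to the same expression plus the double
integral.

For given types $p<q$, the map $\Delta\mapsto(P_p,P_q)$ is an
equivariant bijection from the triangles of either sign onto the edges
of type $(p,q)$. So all terms $I(\cdot,\cdot)$ cancel in $V_\Gm$. What
remains comes from the triangles at the cusps. For a cusp $\ca$ the
sides opposite to $\ca$, oriented by $\e$, form modulo $\pi_\ca$ a path
from some point $z$ to $\pi_\ca z$. The contribution of $\ca$ is
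\begin{equation}\label{contr}
\int_{\tau_1=z}^{\pi_\ca z}\int_{\tau_2=\tau_1}^\ca\Omega\,.
\end{equation}
The inner integral is a holomorphic $1$-form in $\tau_1$, equivariant
under $\pi_\ca$. Moving $z$ therefore changes \eqref{contr} by an
element of $V|(1-\pi_\ca)$. We take $z=\s_\ca i$ and substitute
$\s_\ca\tau_j$ for~$\tau_j$.
\end{proof}

\begin{cor}\label{cor-cusp}
If $f_1f_2$ is a cusp form, then $B\bigl(C(f_1,f_2)\bigr)=0$ in $V_\Gm$.
\end{cor}

\begin{proof}
We may assume that $f_2\neq0$. Let $\nu$ be the least exponent occurring
in $f_2^\ca$. The hypothesis implies that
$f_1^\ca(x+iy)=\oh(e^{2\pi(\nu-\delta)y})$ as $y\uparrow\infty$, for
some $\delta>0$. For $\tau_1=x+iy$ with $0\leq x\leq1$, each seminorm of
$\int_{\tau_1}^\infty f_2^\ca F^\ca\,d\tau_2$ is
$\oh(y^Ae^{-2\pi\nu y})$ for some $A$. So
$J(z)=\int_{\tau_1=z}^\ca\int_{\tau_2=\tau_1}^\ca\Omega$ converges in
$V$ at $z=\s_\ca i$ and at $\pi_\ca z$. By Cauchy's theorem
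\eqref{contr} is equal to
$J(z)-J(\pi_\ca z)=J(\pi_\ca z)|(\pi_\ca-1)$.
\end{proof}

\section{Evaluation of the triple integral}\label{sect-tri}

We compute \eqref{loc} for a family of kernels indexed by $m\geq0$. For
Theorem~\ref{thm-T} the case $m=0$ suffices. The other cases are used in
Sections \ref{sect-coinv} and~\ref{sect-tens}.

\subsection{Beta integral}
For $a,b>0$ and $\phi\in C^\infty[0,1]$ we put
\[ \beta_{a,b}(\phi)=\frac{\Gamma(a+b)}{\Gamma(a)\,\Gamma(b)}
\int_0^1\phi(u)\,u^{a-1}(1-u)^{b-1}\,du\,. \]
The distribution $u_+^{a-1}/\Gamma(a)$ is entire in $a$. Keeping $a+b>0$
fixed, we can therefore continue $\beta_{a,b}$ analytically to all $a$.
After a partition of unity and integration by parts, the continuation is
a finite sum of integrals of derivatives of $\phi$ against integrable
functions. So it is continuous on $C^n[0,1]$ for some $n$. It also
applies to smooth functions with values in a Fr\'echet space, and
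commutes with continuous linear forms. Euler's integral gives, by
continuation in $a$,
\begin{equation}\label{euler}
\beta_{a,b}\bigl((1-xu)^{-s}\bigr)=\hyp(s,a;a+b;x)\qquad
\bigl(x\notin[1,\infty)\bigr)\,.
\end{equation}

Put $\tau_u=\tau_2+u(\tau_1-\tau_2)$ and
$x=\frac{\tau_2-\tau_1}{\tau_2-t}$. Then $\tau_u-t=(\tau_2-t)(1-xu)$.
Both $\tau_u-t$ and $\tau_2-t$ lie in $\uhp$, so this factorization is
compatible with principal powers. For $s=a+b$ the right hand side of
\eqref{euler} is $(1-x)^{-a}$. Hence
\begin{equation}\label{feyn}
e_a(\tau_1)\,e_b(\tau_2)=\beta_{a,b}\bigl(e_{a+b}(\tau_u)\bigr)
\qquad(a+b>0)\,.
\end{equation}

Let $m\geq0$ be an integer with $r_3+2m>0$, and let $h$ be holomorphic
of polynomial growth. With $\ld_h$ in weight $r_3+2m$ we define
\begin{equation}\label{Fmh}
\begin{aligned}
F_{m,h}(\tau_1,\tau_2)&=(\tau_1-\tau_2)^m\,
\ld_h\bigl(e_{k_1+m}(\tau_1)\,e_{k_2+m}(\tau_2)\bigr)\\
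&=(\tau_1-\tau_2)^m\,\beta_{k_1+m,k_2+m}\bigl(h(\tau_u)\bigr)\,.
\end{aligned}
\end{equation}
For $m=0$ and $k_1,k_2>0$ this is the innermost integral in
\cite[Theorem 1.1]{BC}, up to normalization. The first line shows that
$F_{m,h}$ has polynomial growth. With \eqref{e-trf} and
Lemma~\ref{lem-dual}~iii) it also gives, for $g\in\SL_2(\RR)$,
\begin{equation}\label{Fcov}
(c\tau_1+d)^{-k_1}(c\tau_2+d)^{-k_2}F_{m,h}(g\tau_1,g\tau_2)
=F_{m,\,h|_{r_3+2m}g}(\tau_1,\tau_2)\,.
\end{equation}

\subsection{Contribution of a cusp}
For $\mu_2>0$ and $\mu_3\geq0$ we put
\begin{equation}\label{Qm}
\begin{aligned}
Q_m(\mu_2,\mu_3)&=\beta_{k_1+m,k_2+m}
\bigl((\mu_2+(1-u)\mu_3)^{-m-1}\bigr)\\
&=(\mu_2+\mu_3)^{-m-1}
\hyp\Bigl(m+1,k_1+m;r_3+2m;\frac{\mu_3}{\mu_2+\mu_3}\Bigr)\,.
\end{aligned}
\end{equation}
In all sums over $\mu_1+\mu_2+\mu_3=0$ it is understood that $\mu_2>0$
and $\mu_3\geq0$.

\begin{lem}\label{lem-cusp}
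Let $h(z)=\sum_{\mu\geq0}b(\mu)e^{2\pi i\mu z}$ have polynomial growth,
with exponents satisfying $e^{2\pi i\mu}=v_3(\pi_\ca)$. Then, with
absolute convergence,
\begin{multline*}
\int_{\tau_1=i}^{i+1}\int_{\tau_2=\tau_1}^\infty
f_1^\ca(\tau_1)\,f_2^\ca(\tau_2)\,F_{m,h}(\tau_1,\tau_2)\,d\tau_2\,d\tau_1\\
=-\frac{m!}{(2\pi i)^{m+1}}\sum_{\mu_1+\mu_2+\mu_3=0}
a_1(\ca,\mu_1)\,a_2(\ca,\mu_2)\,b(\mu_3)\,Q_m(\mu_2,\mu_3)\,.
\end{multline*}
\end{lem}

\begin{proof}
We take $\im\tau_1=1$ and $\tau_2=\tau_1+is$ with $s\geq0$, and insert
the three Fourier series. The function of $u$ to which
$\beta_{k_1+m,k_2+m}$ is applied has the terms
\[ a_1(\ca,\mu_1)\,a_2(\ca,\mu_2)\,b(\mu_3)\,
e^{2\pi i(\mu_1+\mu_2+\mu_3)\tau_1}\,(-is)^m\,
e^{-2\pi s(\mu_2+(1-u)\mu_3)}\,. \]
The last factor has $C^n$-norm
$\oh\bigl((1+\mu_3)^n(1+s)^ne^{-2\pi s\mu_2}\bigr)$, and $\mu_2$ stays
away from $0$. By the absolute convergence of the Fourier series on
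$\uhp$ we may interchange the sums, the integrals and
$\beta_{k_1+m,k_2+m}$. Since $v_1v_2v_3=1$, the number
$\mu_1+\mu_2+\mu_3$ is an integer, and the integral over $\tau_1$
selects the terms where it is zero. For the integral over $s$ we use
\[ \int_0^\infty(-is)^m\,e^{-2\pi s\xi}\,i\,ds
=-\frac{m!}{(2\pi i\xi)^{m+1}}\qquad(\xi>0)\,.\qedhere \]
\end{proof}

For $f_3\in M_{r_3+2m}(v_3)$ we put
\begin{equation}\label{Sigma}
\Sigma_m(f_3)=\sum_\ca\sum_{\mu_1+\mu_2+\mu_3=0}
a_1(\ca,\mu_1)\,a_2(\ca,\mu_2)\,a_3(\ca,\mu_3)\,Q_m(\mu_2,\mu_3)\,.
\end{equation}

\begin{prop}\label{prop-eval}
If the continuous invariant bilinear form $B$ has kernel
$\alpha F_{m,f_3}$, with $\alpha\in\CC$ and $f_3\in M_{r_3+2m}(v_3)$,
then
\[ B\bigl(C(f_1,f_2)\bigr)=-\frac{\alpha\,m!}{(2\pi i)^{m+1}}\,\Sigma_m(f_3)\,. \]
\end{prop}

\begin{proof}
By \eqref{Fcov} we have $(F_{m,f_3})^\ca=F_{m,f_3^\ca}$. We apply
Proposition~\ref{prop-loc} with $V=\CC$, and then Lemma~\ref{lem-cusp}.
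\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-T}]
The form $B(\ph_1,\ph_2)=\ld_{f_3}(\ph_1\ph_2)$ is continuous and
invariant, and has kernel $F_{0,f_3}$. We combine
Proposition~\ref{prop-eval} with \eqref{norm} and~\eqref{Qm}. If $f_1$
is weakly holomorphic, then $\mu_2+\mu_3=-\mu_1$ is bounded in the
non-zero terms.
\end{proof}

\subsection{Powers of the eta-function}
\begin{proof}[Proof of Corollary~\ref{cor-eta}]
If $r_1+r_2>0$, then $f_1f_2=\eta^{2(r_1+r_2)}$ is a cusp form, and
Corollary~\ref{cor-cusp} applies with multiplication as the map $B$. If
$r_1+r_2\leq0$ we take $f_3=E_4\,\eta^{-2(r_1+r_2)}$, as in \cite{BC}.
The least exponents of the three forms are $r_1/12$, $r_2/12$ and
$-(r_1+r_2)/12$. So \eqref{Tsum} has a single term:
\begin{equation}\label{Teta}
\T(f_1,f_2,f_3)=-\frac{(-2i)^{r_3}}{2\pi i}\cdot\frac{12}{|r_1|}
\hyp\Bigl(1,2-r_1;r_3;1+\frac{r_2}{r_1}\Bigr)\,.
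\end{equation}
Here $r_1<0$, $r_3\geq4$ and $0\leq1+r_2/r_1<1$. Hence the
hypergeometric series is at least~$1$.
\end{proof}

\rmrk{Remark}Table 1 in \cite{BC} lists numerical values of the triple
integral for these forms, with constant factors removed. By \eqref{Teta}
its entries are
\[ \Bt(2-r_1,2-r_2)\,\frac{12}{|r_1|}
\hyp\Bigl(1,2-r_1;r_3;1+\frac{r_2}{r_1}\Bigr)\,, \]
where $\Bt$ is the beta-function. For $(r_1,r_2)=(-0.3,0.2)$ and
$(-2.4,1.8)$ this gives approximately $7.9115$ and $22.8689$. The table
has $7.911485$ and $22.868919$. (The removed factor $(2\pi i)^{-1}$ in
\cite[Proposition 8.5]{BC} should carry a minus sign, which comes from
the integration over~$\tau_2$.)

\section{Coinvariants associated to two Eichler cocycles}\label{sect-coinv}

\subsection{Invariant linear forms}
Let $m\geq1$ be an integer. By Bol's identity, $\partial_t^m$ intertwines
the actions in weights $1-m$ and $1+m$, and
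$(\partial_t^m\ph)^-=(-2i)^m\,\partial_\zeta^m\ph^-$. This gives an exact
sequence of continuous maps
\begin{equation}\label{bol}
0\longrightarrow\mathcal P_m\longrightarrow\dsv{v^{-1},1-m}\infty
\stackrel{\partial_t^m}\longrightarrow\dsv{v^{-1},1+m}\infty
\longrightarrow0\,,
\end{equation}
where $\mathcal P_m$ consists of the polynomials of degree less than
$m$. Part i) of the following proposition implies part i) of
Theorem~\ref{thm-coinv}.

\begin{prop}\label{prop-inv}
Every $\Gm$-invariant linear form on $V=\dsv{v^{-1},k}\infty$ is
continuous. These forms are the following.
\begin{enumerate}
\item[i)] If $k\notin\ZZ_{\leq0}$: the $\ld_h$ with $h\in M_k(v)$.
\item[ii)] If $k=1-m\in\ZZ_{\leq0}$ and $(k,v)\neq(0,1)$: the
$\ld_h\circ\partial_t^m$ with $h\in M_{m+1}(v)$.
\item[iii)] If $(k,v)=(0,1)$: the linear combinations of the
$\ld_h\circ\partial_t$ with $h\in M_2(1)$ and one form $\ld_\ast$ that
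satisfies $\ld_\ast(1)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
In case i), Lemma~\ref{lem-dual} identifies the continuous dual $V'$
with $\udsv{v,k}{-\infty}$. Let $\gm_1,\ldots,\gm_n$ generate $\Gm$. The
map
\[ \delta:V^n\rightarrow V\,,\qquad
(\ph_j)_j\mapsto\sum_j\ph_j|(\gm_j^{-1}-1) \]
has cokernel $V_\Gm$. We identify group cocycles with their values on
the $\gm_j$. The space $Z^1\subset(V')^n$ of cocycles is cut out by the
relations of $\Gm$, so it is weak-$\ast$ closed. The image of the
transpose of $\delta$ is the space of coboundaries. By
Theorem~\ref{thm-KM} there are $z_1,\ldots,z_l\in Z^1$ that span $Z^1$
modulo coboundaries. Then the transpose of
\[ (\delta,z_1,\ldots,z_l):V^n\rightarrow V\oplus\CC^l \]
has image $Z^1$. A continuous linear map of Fr\'echet spaces has closed
image if its transpose has weak-$\ast$ closed image \cite[IV.7.7]{Sch}.
So our map has closed image. Adding the finite-dimensional space $\CC^l$
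we see that $\delta(V^n)\oplus\CC^l$ is closed, and hence that
$\delta(V^n)$ is closed. Thus $V_\Gm$ is a Fr\'echet space with the
finite-dimensional continuous dual $(V')^\Gm=M_k(v)$. It has finite
dimension, and all linear forms on it are continuous.

For $m\geq2$, two parabolic elements with different fixed points have no
common eigenvector in the dual of $\mathcal P_m$. For $m=1$ the group
acts on $\mathcal P_1=\CC$ by the character $v$. So in case ii) every
invariant form vanishes on $\mathcal P_m$, and we apply i) to the
quotient in~\eqref{bol}.

In case iii) it remains to find $\ld_\ast$. Take any continuous linear
form $\ld$ with $\ld(1)=1$. Its coboundary takes values in the
annihilator of the constants, which is $\udsv{1,2}{-\infty}$ by
\eqref{bol}. Since $S_0(1)=\{0\}$, Theorem~\ref{thm-KM} shows that $\ld$
becomes invariant after subtraction of an element of this annihilator.
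\end{proof}

\subsection{Exceptional weights}
Let $r_3=1-m$ with an integer $m\geq1$. Then
$(k_1)_j(k_2)_{m-j}=(-1)^j(k_2)_m$, and Leibniz's rule gives
\begin{equation}\label{leib}
\partial_t^m\bigl(e_{k_1}(\tau_1)\,e_{k_2}(\tau_2)\bigr)
=(k_2)_m\,(\tau_1-\tau_2)^m\,e_{k_1+m}(\tau_1)\,e_{k_2+m}(\tau_2)\,.
\end{equation}
Since $r_3+2m=m+1$, the hypergeometric function in \eqref{Qm} is
elementary:
\[ Q_m(\mu_2,\mu_3)=(\mu_2+\mu_3)^{1-r_1}\,\mu_2^{1-r_2}\,. \]

If $(r_3,v_3)=(0,1)$ we also have to evaluate $\ld_\ast$. We regard
$e_1(\tau)$ as an element of $\dsv{1,0}\infty$, and put
$E(\tau)=\ld_\ast\bigl(e_1(\tau)\bigr)$. From
\begin{equation}\label{e1}
e_1(g\tau)|_0g=(c\tau+d)^2e_1(\tau)-c\,(c\tau+d)
\end{equation}
we get $E|_2\gm=E-\frac c{c\tau+d}$ for $\gm\in\Gm$. This and polynomial
growth determine $E$ modulo $M_2(1)$. For the modular group
$E=-\frac{\pi i}6E_2$. Define $\ld_\ast^\ca$ by
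$\ld_\ast^\ca(\ph|_0\s_\ca)=\ld_\ast(\ph)$. With the lower row $(c,d)$
of $\s_\ca$, the function
\[ E^\ca(\tau):=\ld_\ast^\ca\bigl(e_1(\tau)\bigr)
=E|_2\s_\ca\,(\tau)+\frac c{c\tau+d} \]
has period $1$ and polynomial growth. We define $\Sigma_1(E)$ by
\eqref{Sigma}, with the Fourier coefficients of the $E^\ca$.

\begin{prop}\label{prop-exc}
Let $r_3=1-m\in\ZZ_{\leq0}$. The coinvariant of $\cp(f_1,f_2)$ is
trivial if and only if the following conditions hold.
\begin{enumerate}
\item[a)] $(2-r_2)_m\,\Sigma_m(f_3)=0$ for all $f_3\in M_{m+1}(v_3)$.
\item[b)] If $(r_3,v_3)=(0,1)$, then
\[ 2\pi i\sum_\ca\sum_{\mu>0}\frac{a_1(\ca,-\mu)\,a_2(\ca,\mu)}\mu
+(2-r_2)\,\Sigma_1(E)=0\,. \]
\end{enumerate}
\end{prop}

\begin{proof}
We evaluate the forms in Proposition~\ref{prop-inv} on $\cp(f_1,f_2)$.
By \eqref{leib} the bilinear form
$\ld_{f_3}\bigl(\partial_t^m(\ph_1\ph_2)\bigr)$ has kernel
$(k_2)_mF_{m,f_3}$. Proposition~\ref{prop-eval} leads to~a).

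For b) we have $k_1=-k_2$. With $x$ as in the derivation of
\eqref{feyn},
\begin{align*}
e_{k_1}(\tau_1)\,e_{k_2}(\tau_2)&=(1-x)^{k_2}=1-k_2\,x\hyp(1,k_1+1;2;x)\\
&=1+k_2\,(\tau_1-\tau_2)\,\beta_{k_1+1,k_2+1}\bigl(e_1(\tau_u)\bigr)\,.
\end{align*}
Applying $\ld_\ast^\ca$, we see that the kernel $F$ of
$\ld_\ast(\ph_1\ph_2)$ satisfies $F^\ca=1+k_2F_{1,E^\ca}$. We insert
this in \eqref{loc}, integrate the first term directly, and use
Lemma~\ref{lem-cusp} for the second. We find that
$\ld_\ast\bigl(\cp(f_1,f_2)\bigr)$ is $-(2\pi i)^{-2}$ times the
expression in~b).
\end{proof}

\rmrk{Remark}If $r_1,r_2\in\ZZ_{\geq2}$, then $(2-r_2)_m=0$. So for
every $\Gm$ the classical cup product is trivial, unless $r_1=r_2=2$ and
$v_1v_2=1$. For the modular group see \cite[\S6]{BC}.

\subsection{Surjectivity}
The next lemma is a form of Serre duality on the open surface
$\Gm\backslash\uhp$. We will use it again in Section~\ref{sect-tens}.

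\begin{lem}\label{lem-serre}
Let $v$ be a multiplier system for the weight $r$. Suppose that for
$P,Q\in\uhp^\ast$ we have holomorphic functions $G(P,Q)$ on $\uhp$ with
\[ G(P,Q)+G(Q,R)=G(P,R)\,,\qquad G(\gm P,\gm Q)|_{v^{-1},2-r}\gm=G(P,Q)
\quad(\gm\in\Gm)\,. \]
If
\[ L(f):=\sum_{\Delta\bmod\Gm}\e(\Delta)\int_{P_0}^{P_1}
f(\tau)\,G(P_1,P_2;\tau)\,d\tau \]
vanishes for all $f\in A_r(v)$, then $G(\ca,\cb)=0$ for all cusps
$\ca$ and~$\cb$.
\end{lem}

\begin{proof}
Let $\mathcal E^0$ and $\mathcal E^1$ be the Fr\'echet spaces of smooth
functions, respectively smooth $(0,1)$-forms, on $\uhp$ that satisfy
$\gm^\ast\alpha=v(\gm)(c\tau+d)^r\alpha$ for $\gm\in\Gm$. The map
$\bar\partial:\mathcal E^0\rightarrow\mathcal E^1$ is surjective.
Indeed, on an open Riemann surface all holomorphic line bundles are
trivial and $\bar\partial$ is surjective \cite[25.6, 30.3]{Fo}. We apply
this to a torsion-free subgroup of finite index in $\bar\Gm$, and
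average over the cosets.

The linear form $L$ is defined and continuous on $\mathcal E^0$, and
vanishes on the kernel of $\bar\partial$. By the open mapping theorem
$L=L_1\circ\bar\partial$ with a continuous linear form $L_1$ on
$\mathcal E^1$. There is a compact set $K\subset\uhp$ such that $L_1$
vanishes on the forms that vanish near $K$. For a compactly supported
function or $(0,1)$-form $\alpha$, let $\Av\alpha$ be the sum of its
translates under the action $|_{v,r}$ of $\bar\Gm$. We define a
distribution $u_1$ on $\uhp$ by
\[ \int_\uhp u_1\,\alpha\wedge d\tau=L_1(\Av\alpha)\,. \]
Its support is contained in $\Gm K$.

Fix a cusp $\ca$. Let $u_2$ be the function that is equal to
$G(\ca,P_2)$ on each triangle $(P_0,P_1,P_2)$. For
$\phi\in C_c^\infty(\uhp)$, Stokes's theorem gives
\begin{align*}
\int_\uhp u_2\,\bar\partial\phi\wedge d\tau
&=\sum_{\text{all }\Delta}\int_{\partial\Delta}\phi\,G(\ca,P_2)\,d\tau\\
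&=\sum_{\text{all }\Delta}\e(\Delta)\int_{P_0}^{P_1}\phi\,G(P_1,P_2)\,d\tau
=L(\Av\phi)=\int_\uhp u_1\,\bar\partial\phi\wedge d\tau\,.
\end{align*}
In the second step the edges ending in $P_2$ cancel in pairs, and so do
the terms with $G(\ca,P_1)$ on the edges $(P_0,P_1)$. By Weyl's lemma
$u_2-u_1$ is a holomorphic function on $\uhp$. On a small horoball at a
cusp $\cb$ it is equal to $G(\ca,\cb)$. The choice $\cb=\ca$ shows that
it is identically zero.
\end{proof}

\begin{lem}\label{lem-ideal}
Let $f_2\neq0$. Every element of $\dsv{v_3^{-1},r_3}\infty$ is a finite
sum of products $\ph\cdot c_{f_2}(\ca,\cb)$ with
$\ph\in\dsv{v_1,k_1}\infty$ and cusps $\ca,\cb$.
\end{lem}

\begin{proof}
We have to show that the functions $c_{f_2}(\ca,\cb)^-$ generate the
unit ideal in the algebra $\mathcal A$ of holomorphic functions on the
disk that are smooth on its closure. Their common zeros form a closed
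$\Gm$-invariant subset of the closed disk. The closure of any orbit
contains the whole boundary, since $\Gm$ is cofinite. So if there were a
common zero, all these functions would vanish on the boundary, and hence
identically. This contradicts Theorem~\ref{thm-KM}.

The maximal ideals of the disk algebra correspond to the points of the
closed disk. So there is a finite relation
$\sum_jp_j\,c_{f_2}(\ca_j,\cb_j)^-=1$ with $p_j$ in the disk algebra.
Replacing the $p_j$ by good polynomial approximations, we obtain an
element of our ideal without zeros on the closed disk. It is a unit
of~$\mathcal A$.
\end{proof}

\begin{proof}[Proof of part ii) of Theorem~\ref{thm-coinv}]
Let $\ld$ be an invariant linear form that vanishes on $\cp(f_1,f_2)$
for all $f_1$. It is continuous by Proposition~\ref{prop-inv}. Let $F$
be the kernel of $\ld(\ph_1\ph_2)$. We apply Lemma~\ref{lem-serre} with
$(r,v)=(r_1,v_1)$ to
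$G(P,Q;\tau)=\ld\bigl(e_{k_1}(\tau)\,c_{f_2}(P,Q)\bigr)$, for which
$L(f_1)=\ld\bigl(\cp(f_1,f_2)\bigr)$. For all cusps $\ca,\cb$ and all
$\tau_1\in\uhp$ we obtain
\begin{equation}\label{van}
\ld\bigl(e_{k_1}(\tau_1)\,c_{f_2}(\ca,\cb)\bigr)
=\int_\ca^\cb f_2(\tau_2)\,F(\tau_1,\tau_2)\,d\tau_2=0\,.
\end{equation}
If $r_1\notin\ZZ_{\geq2}$, the $e_{k_1}(\tau_1)$ span a dense subspace
of $\dsv{v_1,k_1}\infty$, and Lemma~\ref{lem-ideal} gives $\ld=0$.

Now let $r_1\in\ZZ_{\geq2}$, so that $r_2\notin\ZZ_{\geq2}$. For
negative non-integral $r_3$ there is no non-zero invariant form. Three
cases remain.

\rmrk{The case $r_1=2$}Here $\ld=\ld_h$ with $h\in M_{r_3}(v_3)$, and
$F=h(\tau_2)$. By \eqref{van} all periods of the cusp form $f_2h$ of
weight $2$ vanish. Hence $h=0$.

\rmrk{The case $r_1\geq4$, $r_2=1$}With $m=r_1-2$ we have
$\ld=\ld_h\circ\partial_t^m$ for some $h\in M_{m+1}(v_3)$, and
\eqref{leib} gives $F=m!\,(\tau_1-\tau_2)^mh(\tau_2)$. By \eqref{van}
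all period polynomials of the cusp form $f_2h$ of weight $m+2$ vanish.
Again $h=0$.

\rmrk{The case $r_1=3$, $r_2\leq1$}Put
$h_j(\tau)=\ld\bigl(e_{r_3+j}(\tau)\bigr)$ for $j=0,1$. Then
$h_0'=-r_3h_1$ and $F=h_0(\tau_2)+(\tau_1-\tau_2)h_1(\tau_2)$. Since
$r_2+r_3=1$, the function $\Phi=f_2'h_0+r_2f_2h_1$ satisfies
\[ f_2(\tau_2)\,F(\tau_1,\tau_2)=(\tau_1-\tau_2)\,\Phi(\tau_2)
-\partial_{\tau_2}\bigl((\tau_1-\tau_2)f_2(\tau_2)h_0(\tau_2)\bigr)\,. \]
If $r_3>0$, then $h_0\in M_{r_3}(v_3)$, and
$r_3\Phi=r_3f_2'h_0-r_2f_2h_0'$ is a Rankin--Cohen bracket. If $r_3=0$,
then $h_0=\ld(1)$ is constant. Either it is zero and
$h_1\in M_2(v_3)$, or $v_3=1$ and $h_1\in h_0E+M_2(1)$; the combination
$f_2'+Ef_2$ is a Serre derivative. In all cases $\Phi$ is a cusp form of
weight $3$. By \eqref{van} its period polynomials vanish, so $\Phi=0$.

For $r_3>0$ this is a linear differential equation of first order for
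$h_0$, and $\ld=\ld_{h_0}$. For $r_3=0$ and $\ld(1)=0$ it gives $h_1=0$,
and hence $\ld=\ld_{h_1}\circ\partial_t=0$. So the possible $\ld$ form a
space of dimension at most one.
\end{proof}

\rmrk{Remark}For $r_1=3$ and $r_2<1$ we have
$Q_0(\mu_2,\mu_3)=(r_3\mu_2-r_2\mu_3)\big/\bigl(r_3(\mu_2+\mu_3)^2\bigr)$.
So $\T(f_1,f_2,f_3)$ vanishes for all $f_1$ if
$r_3f_2'f_3=r_2f_2f_3'$. This happens for $f_2=\eta^{2r_2}$ and
$f_3=\eta^{2r_3}$. The exception in the theorem cannot be removed.

\section{Coinvariants in tensor products}\label{sect-tens}

\subsection{Injectivity}
The analytic vectors pair with all holomorphic functions on $\uhp$,
whatever their growth. This gives many more invariant bilinear forms
than those used up to now.

\begin{proof}[Proof of part i) of Theorem~\ref{thm-tens}]
If $r_1\in\ZZ_{\geq2}$, then \eqref{Cdef} depends on $f_1$ only through
finitely many polynomials of degree at most $r_1-2$. As $A_{r_1}(v_1)$
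has infinite dimension, neither map is injective.

Let $r_1\notin\ZZ_{\geq2}$. We treat both maps at once. Let $(f_{2,j})$
be a basis of $S_{r_2}(v_2)$. For $C_{EE}$ put $c_j=c_{f_{2,j}}$ and
$W=\dsv{v_2,k_2}\infty$. For $C_{EK}$ put $c_j=c^K_{f_{2,j}}$ and
$W=\udsv{v_2^{-1},k_2}\infty$. Suppose that
$\sum_jf_{1,j}\otimes f_{2,j}$ is in the kernel.

\rmrk{Poincar\'e series}We fix a point $\tau_0\in\uhp$ with trivial
stabilizer in $\bar\Gm$, and a point $t_0$ in the half-plane on which
the elements of $W$ are defined. For even $n>|k_2|+2$ and $\psi\in W$ we
put
\[ \Theta_n\psi=\sum_{\gm\in\bar\Gm}(\psi|\gm^{-1})(t_0)\;p_n|_n\gm\,,
\qquad p_n(\tau)=\Bigl(\frac{\tau_0-\bar\tau_0}{\tau-\bar\tau_0}\Bigr)^n\,. \]
To estimate the terms we use the hyperbolic distance and the identity
\[ |cz+d|\;|\gm z-\bar z'|=2\sqrt{\im z\;\im z'}\,
\cosh\tfrac12\mathrm{dist}(\gm z,z')\qquad(z,z'\in\uhp)\,. \]
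Write $|\gm|=\cosh\frac12\mathrm{dist}(\gm\tau_0,\tau_0)$. Then
$p_n|_n\gm=\oh(|\gm|^{-n})$, locally uniformly on $\uhp$, and its
absolute value at $\tau_0$ is exactly $|\gm|^{-n}$. Since $\psi^-$,
respectively $(\iota\psi)^-$, is bounded, the same identity gives
$(\psi|\gm^{-1})(t_0)=\oh(|\gm|^{|k_2|})$. The series $\sum|\gm|^{-s}$
converges for $s>2$. So $\Theta_n\psi$ is holomorphic on $\uhp$, and
reindexing the sum shows that
\[ \Theta_n(\psi|\gm)=(\Theta_n\psi)|_n\gm\qquad(\gm\in\Gm)\,. \]
We have $|\gm|>1$ for $\gm\neq\pm1$. By dominated convergence,
\begin{equation}\label{peak}
\lim_{n\rightarrow\infty}(\Theta_n\psi)(\tau_0)=\psi(t_0)\,.
\end{equation}

\rmrk{Invariant bilinear forms}For $f\in A_{k_1-n}(v_1^{-1})$ we put
$B_f(\ph,\psi)=\ld_{f\cdot\Theta_n\psi}(\ph)$. By Lemma~\ref{lem-dual}
this is an invariant bilinear form on $\dsv{v_1,k_1}\om\times W$. It
vanishes on our cup product, which means that
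\[ \sum_{\Delta\bmod\Gm}\e(\Delta)\int_{P_0}^{P_1}f(\tau)\,
G(P_1,P_2;\tau)\,d\tau=0\,,\qquad
G(P,Q)=\sum_jf_{1,j}\cdot\Theta_n\bigl(c_j(P,Q)\bigr)\,. \]
Lemma~\ref{lem-serre}, with $(r,v)=(k_1-n,v_1^{-1})$, gives
$G(\ca,\cb)=0$. We evaluate at $\tau_0$ and use \eqref{peak} to get
\[ \sum_jf_{1,j}(\tau_0)\,c_j(\ca,\cb;t_0)=0 \]
for all cusps $\ca,\cb$ and all $t_0$. By Theorem~\ref{thm-KM} the
restrictions of the $c_j$ to pairs of cusps are linearly independent. So
$f_{1,j}(\tau_0)=0$. The admissible points $\tau_0$ are dense, and hence
all $f_{1,j}$ are zero.
\end{proof}

\subsection{Completed tensor product}
\begin{proof}[Proof of part ii) of Theorem~\ref{thm-tens}]
If $f_1f_2$ is a cusp form we apply Corollary~\ref{cor-cusp} to the
natural map into the completed tensor product. This half holds for all
weights.

Conversely, suppose that the image of $C_{EE}(f_1,f_2)$ is zero, and
that $f_2\neq0$. Let $r_3+2m>0$ and $f_3\in M_{r_3+2m}(v_3)$. The
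function $F_{m,f_3}$ has polynomial growth. Since
$k_1,k_2\notin\ZZ_{\leq0}$, the power series argument in
Lemma~\ref{lem-dual}, applied in two variables, shows that $F_{m,f_3}$
is the kernel of a unique continuous bilinear form. This form is
invariant by \eqref{Fcov}, and extends to the completed tensor product.
Proposition~\ref{prop-eval} gives
\begin{equation}\label{allzero}
\Sigma_m(f_3)=0\qquad\text{for all }f_3\in M_{r_3+2m}(v_3)\,.
\end{equation}

Fix a cusp $\ca$ in our set of representatives, and let $\nu$ be the
least exponent occurring in $f_2^\ca$. It suffices to show that
$a_1(\ca,-\nu-\mu)=0$ for each $\mu\geq0$ with
$e^{2\pi i\mu}=v_3(\pi_\ca)$. Indeed, all exponents in $f_1^\ca$ then
exceed $-\nu$, so $f_1^\ca f_2^\ca$ has only positive exponents.

\rmrk{Choice of $f_3$}Let $m$ be so large that $\kappa=r_3+2m\geq3$ and
that $k_1+m$ and $k_2+m$ are positive. Define $p$ by
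$p|_\kappa\s_\ca\,(z)=e^{2\pi i\mu z}$, and take the Poincar\'e series
\[ f_3=\sum_{\gm\in\Gm_\ca\backslash\Gm}p|_{v_3,\kappa}\gm\;\in\;M_\kappa(v_3)\,. \]
In the expansion $f_3^\cb$ the term of $\gm$ is bounded by
$|cz+d|^{-\kappa}$, where $(c,d)$ is the lower row of
$\s_\ca^{-1}\gm\s_\cb$. Apart from the trivial coset for $\cb=\ca$, we
have $|c|\geq c_0$ for a constant $c_0>0$, and the sum of $|cz+d|^{-3}$
over these terms is bounded for $y=\im z\geq1$. Integration at height
$y$ gives
\begin{equation}\label{a3}
a_3(\cb,\mu_3)=\delta_{\ca,\cb}\,\delta_{\mu,\mu_3}
+\oh\bigl(e^{2\pi\mu_3y}\,(c_0y)^{3-\kappa}\bigr)\,,
\end{equation}
uniformly in $m$, $\mu_3$ and $y\geq1$.

\rmrk{Limit as $m\rightarrow\infty$}Now $\beta_{k_1+m,k_2+m}$ is a
probability measure. From \eqref{Qm} we get
\[ (\mu_2+\mu_3)^{-m-1}\;\leq\;Q_m(\mu_2,\mu_3)\;\leq\;\mu_2^{-m-1}\,. \]
For $\mu_2\geq\nu+1$, comparison of the integrands gives
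\begin{equation}\label{ratio}
Q_m(\mu_2,\mu)\;\leq\;\Bigl(1+\frac1{\nu+\mu}\Bigr)^{-m-1}Q_m(\nu,\mu)\,.
\end{equation}
Let $\nu_0>0$ be the least exponent of $f_2$ at any cusp, and fix
$y\geq1$ with $c_0^2y^2\nu_0>\nu+\mu$. By \eqref{coef} the series
\[ \sum_\cb\sum_{\mu_2,\mu_3}
\bigl|a_1(\cb,-\mu_2-\mu_3)\,a_2(\cb,\mu_2)\bigr|\,e^{2\pi\mu_3y} \]
converges. So the error terms in \eqref{a3} contribute
$\oh\bigl((c_0^2y^2\nu_0)^{-m}\bigr)$ to $\Sigma_m(f_3)$, which is
$\mathrm o\bigl(Q_m(\nu,\mu)\bigr)$. The main term in \eqref{a3}
contributes
\[ \sum_{\mu_2\in\nu+\ZZ_{\geq0}}
a_1(\ca,-\mu_2-\mu)\,a_2(\ca,\mu_2)\,Q_m(\mu_2,\mu)\,. \]
With \eqref{ratio} we conclude that
\[ \lim_{m\rightarrow\infty}\frac{\Sigma_m(f_3)}{Q_m(\nu,\mu)}
=a_1(\ca,-\nu-\mu)\,a_2(\ca,\nu)\,. \]
The limit is zero by \eqref{allzero}, and $a_2(\ca,\nu)\neq0$. Hence
$a_1(\ca,-\nu-\mu)=0$.
\end{proof}

\begin{thebibliography}{99}
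\raggedright

\bibitem{Ad} M.~Adachi: \emph{On weighted Bergman spaces of a domain
with Levi-flat boundary;} arXiv:1703.08165.

\bibitem{BD} K.~Bringmann, N.~Diamantis: \emph{Iterated integrals and
cohomology;} arXiv:2412.10234.

\bibitem{BH} F.~Brown, R.~Hain: \emph{Algebraic de Rham theory for
weakly holomorphic modular forms of level one;} Algebra Number Theory
\textbf{12} (2018) 723--750.

\bibitem{BC16} R.~Bruggeman, Y.~Choie: \emph{Multiple period integrals
and cohomology;} Algebra Number Theory \textbf{10} (2016) 645--664.

\bibitem{BC} R.~Bruggeman, Y.~Choie: \emph{Modular cocycles and cup
product;} arXiv:1811.10359.

\bibitem{BCD} R.~Bruggeman, Y.~Choie, N.~Diamantis: \emph{Holomorphic
automorphic forms and cohomology;} Mem.\ Amer.\ Math.\ Soc.\
\textbf{253} (2018), no.~1212.

\bibitem{BLZ} R.~Bruggeman, J.~Lewis, D.~Zagier: \emph{Period functions
for Maass wave forms and cohomology;} Mem.\ Amer.\ Math.\ Soc.\
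\textbf{237} (2015), no.~1118.

\bibitem{BO} U.~Bunke, M.~Olbrich: \emph{Cohomological properties of the
smooth globalization of a Harish-Chandra module;} arXiv:math/9508203.

\bibitem{DH} A.~Deitmar, J.~Hilgert: \emph{Cohomology of arithmetic
groups with infinite dimensional coefficient spaces;}
arXiv:math/0311526.

\bibitem{Ei57} M.~Eichler: \emph{Eine Verallgemeinerung der Abelschen
Integrale;} Math.\ Z.\ \textbf{67} (1957) 267--298.

\bibitem{Fo} O.~Forster: \emph{Lectures on Riemann surfaces;} Graduate
Texts in Math.\ \textbf{81}, Springer, 1981.

\bibitem{Ha} K.~Haberland: \emph{Perioden von Modulformen einer
Variabler und Gruppencohomologie I;} Math.\ Nachr.\ \textbf{112} (1983)
245--282.

\bibitem{Kn74} M.~Knopp: \emph{Some new results on the Eichler
cohomology of automorphic forms;} Bull.\ Amer.\ Math.\ Soc.\ \textbf{80}
(1974) 607--632.

\bibitem{KM10} M.~Knopp, H.~Mawi: \emph{Eichler cohomology theorem for
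automorphic forms of small weights;} Proc.\ Amer.\ Math.\ Soc.\
\textbf{138} (2010) 395--404.

\bibitem{KP} T.~Kobayashi, M.~Pevzner: \emph{Inversion of Rankin--Cohen
operators via holographic transform;} arXiv:1812.09733.

\bibitem{Ma} Yu.~I.~Manin: \emph{Iterated integrals of modular forms and
noncommutative modular symbols;} in: Algebraic geometry and number
theory, Progr.\ Math.\ \textbf{253}, Birkh\"auser, 2006, 565--597.

\bibitem{Neu} M.~Neururer: \emph{Eichler cohomology in general weights
using spectral theory;} arXiv:1409.0370.

\bibitem{Sch} H.~H.~Schaefer: \emph{Topological vector spaces;} Graduate
Texts in Math.\ \textbf{3}, Springer, 1971.

\end{thebibliography}

\end{document}
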